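\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{A Short Proof of Wu's Vorticity Criterion in the Stationary
Navier--Stokes Liouville Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wu recently proved that a smooth stationary Navier--Stokes flow in $\R^3$
which tends to zero at infinity is trivial when its vorticity $\omega$ lies in
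$L^{\sigma,\infty}(\R^3)$ with $9/5\le\sigma\le1.87$. We give a short proof,
valid for all $1<\sigma<1.8735$. One cutoff and two scalar truncations bound
$\int|\omega|^2$ by a power of $\int|\nabla v|^s$, where $v$ is the velocity
and $s$ is slightly larger than $\sigma$. This bound is incompatible with the
scaling of the equations unless $v=0$. The argument uses no quotient identity,
entropy functional or quantitative pressure estimate, and it does not need the
sign of the Bernoulli function.
\end{abstract}

\section{Introduction}

This paper concerns smooth solutions $(v,p)$ of the unforced stationary
Navier--Stokes system
\begin{equation}\label{eq:NS}
 -\Delta v+(v\cdot\nabla)v+\nabla p=0,\qquad \diver v=0
 \quad\text{in }\R^3,
\end{equation}
subject to
\begin{equation}\label{eq:far}
 v(x)\to0\quad\text{as }|x|\to\infty.
\end{equation}
We write $\omega:=\curl v$. The classical Liouville problem asks whether
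$\nabla v\in L^2(\R^3)$ forces $v=0$; see Galdi~\cite[Remark~X.9.4]{Galdi}.
Galdi's criterion $v\in L^{9/2}$ \cite[Theorem~X.9.5]{Galdi} and the
Biot--Savart law settle the case $\omega\in L^{9/5}$. Wu~\cite{Wu} went past
this exponent and treated $\omega\in L^{\sigma,\infty}$ for
$9/5\le\sigma\le1.87$. Here $\omega\in L^{\sigma,\infty}$ means that
$\sup_{\tau>0}\tau^\sigma|\{|\omega|>\tau\}|<\infty$.

Our purpose is to prove Wu's theorem by a much shorter argument, which also
gives a slightly larger range. Let
\[
 s_0=1.8735\ldots
\]
be the real zero of the increasing polynomial $2s^3-11s^2+28s-27$.

\begin{theorem}\label{thm:main}
Suppose that a smooth pair $(v,p)$ satisfies \eqref{eq:NS} and \eqref{eq:far},
and that $\omega\in L^{\sigma,\infty}(\R^3)$ for some $1<\sigma<s_0$. Then $v$
vanishes identically and $p$ is constant. In particular, this holds whenever
$9/5\le\sigma\le1.87$.
\end{theorem}

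As in \cite{Wu}, neither smallness nor finite energy is assumed, and there is a
pointwise consequence.

\begin{corollary}
If a smooth solution of \eqref{eq:NS}--\eqref{eq:far} satisfies
$|\omega(x)|=O(|x|^{-\alpha})$ at infinity for some
$\alpha>3/s_0=1.6012\ldots$, then $v=0$.
\end{corollary}

\begin{proof}
We may assume $\alpha<3$. Since $\omega$ is locally bounded, it belongs to
$L^{3/\alpha,\infty}$, and $1<3/\alpha<s_0$.
\end{proof}

\subsection{Relation to earlier work}

Earlier vorticity criteria are due to Chae--Wolf~\cite{ChaeWolf}, who impose a
Fubini-type condition, and to Kozono--Terasawa--Wakasugi~\cite{KTW}, who assume
smallness at the decay rate $|x|^{-5/3}$. Llerena~\cite{Llerena} recently
treated uniform $L^{9/5}$ bounds on dyadic annuli.

The closest work is \cite{Wu}, whose method reaches $\sigma<1.87096\ldots$.
It is based on the Bernoulli function
\begin{equation}\label{eq:h}
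 h:=-p-\tfrac12|v|^2,
\end{equation}
which is positive for a nontrivial solution once $p$ is normalized. Wu derives
a differential identity for $|\omega|^2/h$, a tail estimate for $-p/h$ on the
level sets of $h$, integral bounds weighted by negative powers of $-p$, and a
trace inequality from a pressure-weighted convex entropy. None of these four
ingredients is needed here. We do keep the strategy of \cite{Wu}: treat
separately the regions where the flow is fast or the vorticity is large, and
apply the hypothesis to the remaining small vorticity through the identity
$\nabla h=\curl\omega-v\times\omega$. Wu credits this use of the identity to
Lerner~\cite{Lerner}.

The individual tools also have precedents. The cancellation of $v\cdot\nabla h$
against functions of $h$ is used by Chae~\cite{Chae} and
Chae--Wolf~\cite{ChaeWolf}. Lemma~\ref{lem:vort} is a localized, stationary
form of the estimates for $\nabla\omega$ of Constantin~\cite{Constantin} and
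Lions~\cite{Lions}, with a test function of the kind used by
Boccardo--Gallou\"et~\cite{BG}. The combination of rescaling, local regularity
and Chebyshev's inequality for local averages of $\nabla v$ follows an idea of
Vasseur~\cite{Vasseur}. Our contribution is the cutoff of Lemma~\ref{lem:cutoff}
and the way these tools combine to give \eqref{eq:intro} below.

\subsection{Structure of the proof}

Fix $s$ with $\max\{\sigma,9/5\}<s<2$. Section~\ref{sec:entry} shows that
\begin{equation}\label{eq:DN}
 D:=\int|\omega|^2\qquad\text{and}\qquad N:=\int|\nabla v|^s
\end{equation}
are finite. We then prove that
\begin{equation}\label{eq:intro}
 D\le CN^\beta\quad\text{if }N\ge1,\qquad
 \beta:=1+\frac{(s-1)^2}{2(3-s)},
\end{equation}
with $C$ independent of the solution. The rescaling
$v\mapsto\lambda v(\lambda\,\cdot)$ multiplies $D$ by $\lambda$ and $N$ by
$\lambda^{2s-3}$. Hence $D=0$ as soon as $(2s-3)\beta<1$, that is, for $s<s_0$.

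To obtain \eqref{eq:intro}, we multiply the identity
$v\cdot\nabla h=v\cdot\curl\omega$ by a compactly supported function
$1-\chi+\chi f$ and integrate. There are three ingredients.
\begin{enumerate}
\item \emph{The cutoff $\chi$.} It removes the region where $v$ or $\nabla v$
is large (Lemma~\ref{lem:cutoff}). The term $1-\chi$ produces $D$, up to an
error $CN$.
\item \emph{The truncation $f$ of $|h|$ at height $t$.} It makes the left side
of the identity small (Lemma~\ref{lem:bern}).
\item \emph{The truncation of $\omega$ at height $\eps$.} In the remaining term
$\int\chi f\,v\cdot\curl\omega$, the large part of $\omega$ is controlled by the
vorticity equation (Lemma~\ref{lem:vort}), and the small part is integrated by
parts.
\end{enumerate}

Unless indicated otherwise, integrals and norms are taken over $\R^3$, and $C$
depends only on $s$.

\section{Local regularity and finite energy}\label{sec:entry}

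Besides the Sobolev inequalities, we use three standard facts.

\smallskip\noindent
(F1) \emph{The interior Stokes estimate} (see \v Sver\'ak--Tsai~\cite{ST}).
If $w,\pi,G$ are smooth, $-\Delta w+\nabla\pi=\diver G$ and $\diver w=0$, then
for $1<a<\infty$ and concentric balls,
\[
 \|w\|_{W^{1,a}(B_{r/2})}
 \le C(a,r)\bigl(\|G\|_{L^a(B_r)}+\|w\|_{L^1(B_r)}\bigr).
\]
Indeed, the Stokes potential of $\diver(G\mathbf 1_{B_r})$ obeys this bound by
the Calder\'on--Zygmund theorem, and it differs from $w$ by a function that is
biharmonic in $B_r$.

\smallskip\noindent
(F2) \emph{The Biot--Savart estimate} \cite[Chapters~II and~V]{Stein}.
For $1<s<3$ and $q:=3s/(3-s)$, the operator $\mathcal B:=\curl(-\Delta)^{-1}$
satisfies $\|\mathcal Bg\|_{L^q}+\|\nabla\mathcal Bg\|_{L^s}\le C\|g\|_{L^s}$.

\smallskip\noindent
(F3) \emph{Decay of finite-energy solutions} \cite[Theorem~X.5.1]{Galdi}.
If a smooth solution of \eqref{eq:NS}--\eqref{eq:far} has $\nabla v\in L^2$,
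then $\nabla v(x)\to0$ and $p(x)$ tends to a constant as $|x|\to\infty$.

\begin{lemma}[Interior bound]\label{lem:local}
If $(v,p)$ is a smooth solution of \eqref{eq:NS} and
$\|v\|_{L^{9/2}(B_1(x))}\le A$, then $|v(x)|+|\nabla v(x)|\le C(A)$.
\end{lemma}

\begin{proof}
Center all balls at $x$. Apply (F1) with $w=v$ and $G=-v\otimes v$. The choice
$a=9/4$, $r=1$ bounds $v$ in $W^{1,9/4}(B_{1/2})\subset L^9(B_{1/2})$. The
choice $a=9/2$, $r=1/2$ then bounds $v$ in
$W^{1,9/2}(B_{1/4})\subset L^\infty(B_{1/4})$. Finally, (F1) with
$w=\partial_kv$, $G=-\partial_k(v\otimes v)$, $a=9/2$ and $r=1/4$ bounds
$\nabla v$ in $W^{1,9/2}(B_{1/8})\subset L^\infty(B_{1/8})$.
\end{proof}

\begin{lemma}[Entry into the energy class]\label{lem:entry}
Let $(v,p)$ be a smooth solution of \eqref{eq:NS}--\eqref{eq:far} with
$\omega\in L^{\sigma,\infty}$, where $\sigma>1$ and $\max\{\sigma,9/5\}<s<2$.
Then $D$ and $N$ are finite, and
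\begin{equation}\label{eq:sob}
 \int|v|^q\le CN^{3/(3-s)},\qquad q=\frac{3s}{3-s}.
\end{equation}
After a constant is added to $p$, both $\omega$ and $h$ tend to zero at
infinity.
\end{lemma}

\begin{proof}
Since $v$ is bounded, so is $\nabla v$, by Lemma~\ref{lem:local}. Thus
$\omega\in L^{\sigma,\infty}\cap L^\infty\subset L^s$. The field
$v-\mathcal B\omega$ is harmonic, because $-\Delta v=\curl\omega$. Its averages
over $B_R(x)$ tend to zero as $R\to\infty$, by \eqref{eq:far} and because
$\mathcal B\omega\in L^q$. Hence $v=\mathcal B\omega$, and (F2) gives
$N<\infty$ and \eqref{eq:sob}. Finally,
$\nabla v\in L^s\cap L^\infty\subset L^2$, so $D<\infty$ and (F3) applies.
\end{proof}

We normalize $p$ in this way from now on. The momentum equation can be written
as $\nabla h=\curl\omega-v\times\omega$. Taking its scalar product with $v$, its
divergence, and its curl, we find
\begin{align}
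 v\cdot\nabla h&=v\cdot\curl\omega,\label{eq:energy}\\
 -\Delta h+v\cdot\nabla h&=|\omega|^2,\label{eq:bern}\\
 -\Delta\omega_i+v\cdot\nabla\omega_i&=\omega\cdot\nabla v_i,
 \qquad i=1,2,3.\label{eq:vort}
\end{align}

\section{A cutoff adapted to the flow}\label{sec:cutoff}

In this section and the next, $(v,p)$ and $s$ are as in Lemma~\ref{lem:entry},
and we assume that $N\ge1$.

\begin{lemma}[The cutoff]\label{lem:cutoff}
There is a smooth function $\chi:\R^3\to[0,1]$ such that $1-\chi$ has compact
support, $|v|\le C$ on the support of $\chi$, and
\begin{align}
 \int|\omega|\bigl(\chi|\nabla v|+|\nabla\chi|+|\Delta\chi|\bigr)&\le CN,
 \label{eq:chi1}\\
 \int|\nabla\chi|&\le CN^{2/(3-s)}.\label{eq:chi2}
\end{align}
\end{lemma}

\begin{proof}
The kernel $\phi(x):=(1+|x|^2)^{-2}$ is integrable and satisfies
$|\nabla\phi|+|\Delta\phi|\le C\phi$. Fix a smooth function
$\chi_0:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$,
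and define
\[
 m:=\bigl(\phi*|\nabla v|^s\bigr)^{1/s},\qquad
 u:=\phi*|v|+m^s,\qquad \chi:=\chi_0(u).
\]
Note that $\int m^s\le CN$. The function $u$ is smooth, and it tends to zero at
infinity because $v$ does and $|\nabla v|^s\in L^1$. So $1-\chi$ has compact
support, while $\chi$ is supported in $\{u\le2\}$.

\smallskip\noindent\textbf{Step 1. Pointwise bounds.}
Suppose that $u(x)\le2$. Since $\phi\ge1/4$ on the unit ball,
\[
 \|v\|_{L^1(B_1(x))}+\|\nabla v\|_{L^s(B_1(x))}\le C.
\]
As $s>9/5$, the Sobolev inequality gives $\|v\|_{L^{9/2}(B_1(x))}\le C$.
Lemma~\ref{lem:local} and the inequality $m^s\le u$ therefore yield
\begin{equation}\label{eq:good}
 |v|+|\nabla v|+m\le C\qquad\text{on }\{u\le2\}.
\end{equation}
To differentiate $\phi*|v|$, put one derivative on $|v|$ and any further
derivative on $\phi$. To differentiate $m^s$, put all derivatives on $\phi$.
With H\"older's inequality, this gives
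\[
 |\nabla u|+|\Delta u|\le C\bigl(\phi*|\nabla v|+m^s\bigr)\le C(m+m^s).
\]
Since $m\le C$ on $\{u\le2\}$, the chain rule shows that
\begin{equation}\label{eq:dchi}
 |\nabla\chi|+|\Delta\chi|\le Cm\,\mathbf 1_{\{1\le u\le2\}}.
\end{equation}

\smallskip\noindent\textbf{Step 2. Integral bounds.}
The integrand in \eqref{eq:chi1} vanishes outside $\{u\le2\}$. On that set,
\eqref{eq:dchi}, \eqref{eq:good} and $s<2$ bound it by
\[
 C\bigl(|\nabla v|^2+m^2\bigr)\le C\bigl(|\nabla v|^s+m^s\bigr).
\]
This proves \eqref{eq:chi1}. Next, Chebyshev's inequality, \eqref{eq:sob} and
$N\ge1$ give
\[
 |\{u\ge1\}|\le C\int(\phi*|v|)^q+C\int m^s\le CN^{3/(3-s)}.
\]
By \eqref{eq:dchi} and H\"older's inequality,
\[
 \int|\nabla\chi|\le C\|m\|_{L^s}|\{u\ge1\}|^{1-1/s}
 \le CN^{\frac1s+\frac{3(s-1)}{s(3-s)}}=CN^{2/(3-s)}.\qedhere
\]
\end{proof}

\section{Truncations of the Bernoulli function and the vorticity}
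\label{sec:trunc}

Because $h$ and $\omega$ tend to zero at infinity, every test function in this
section is Lipschitz with compact support. No boundary terms arise.

\begin{lemma}[The truncated Bernoulli function]\label{lem:bern}
For $t>0$, let $F(z):=\min\{(|z|-t)_+/t,\,1\}$ and $f:=F(h)$. Then
\begin{equation}\label{eq:f}
 \int|\nabla f|^2\le\frac Dt,\qquad
 \left|\int(1-\chi+\chi f)\,v\cdot\nabla h\right|\le CtN^{2/(3-s)}.
\end{equation}
\end{lemma}

\begin{proof}
If $\Phi:\R\to\R$ is continuous and vanishes near $0$, then
\begin{equation}\label{eq:cancel}
 \int\Phi(h)\,v\cdot\nabla h=0,
\end{equation}
since the integrand is the divergence of the compactly supported $C^1$ field
$v\int_0^h\Phi(z)\,dz$. Testing \eqref{eq:bern} with $\sgn(h)f$ therefore gives
\[
 t\int|\nabla f|^2=\frac1t\int_{\{t<|h|<2t\}}|\nabla h|^2
 =\int\sgn(h)f\,|\omega|^2\le D.
\]
For the second bound, write $1-\chi+\chi f=f+(1-\chi)(1-f)$. The term $f$
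contributes nothing, by \eqref{eq:cancel}. The function
$H(z):=\int_0^z(1-F)$ satisfies $|H|\le2t$, and
\[
 \int(1-\chi)(1-f)\,v\cdot\nabla h
 =\int(1-\chi)\,v\cdot\nabla\bigl(H(h)\bigr)
 =\int H(h)\,v\cdot\nabla\chi.
\]
Now use \eqref{eq:chi2} and the bound $|v|\le C$ on the support of $\chi$.
\end{proof}

\begin{lemma}[The truncated vorticity]\label{lem:vort}
For $\eps>0$, write $\omega=\omega^\flat+\omega^\sharp$, where
$\omega^\flat_i:=\max\{-\eps,\min\{\omega_i,\eps\}\}$. Then
\begin{equation}\label{eq:split}
 \int|\omega^\flat|^2\le C\eps^{2-s}N,\qquad
 \int\chi|\nabla\omega^\sharp|\le C\eps^{(1-s)/2}N.
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from $|\omega^\flat_i|^2\le\eps^{2-s}|\omega_i|^s$. For
the second, let $\Psi$ be the even function that vanishes on $[-\eps,\eps]$ and
satisfies $\Psi'(z)=1-(\eps/z)^{s-1}$ for $z\ge\eps$. Then $\Psi'$ is Lipschitz,
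and
\[
 |\Psi'|\le1,\qquad 0\le\Psi(z)\le|z|,\qquad
 \Psi''(z)=(s-1)\eps^{s-1}|z|^{-s}\mathbf 1_{\{|z|>\eps\}}.
\]
Test \eqref{eq:vort} with $\chi\Psi'(\omega_i)$ and integrate by parts, using
$\diver v=0$:
\begin{equation}\label{eq:const}
 \int\chi\Psi''(\omega_i)|\nabla\omega_i|^2
 =\int\Psi(\omega_i)\bigl(\Delta\chi+v\cdot\nabla\chi\bigr)
  +\int\chi\Psi'(\omega_i)\,\omega\cdot\nabla v_i.
\end{equation}
The right side is at most $CN$, by \eqref{eq:chi1} and the bound on $v$ in
Lemma~\ref{lem:cutoff}. Since
$\nabla\omega_i^\sharp=\mathbf 1_{\{|\omega_i|>\eps\}}\nabla\omega_i$ almost
everywhere, the Cauchy--Schwarz inequality gives
\[
 \int\chi|\nabla\omega_i^\sharp|
 \le\left(\int_{\{|\omega_i|>\eps\}}
      \chi\frac{|\nabla\omega_i|^2}{|\omega_i|^s}\right)^{1/2}
    \left(\int|\omega_i|^s\right)^{1/2}
 \le C\bigl(\eps^{1-s}N\bigr)^{1/2}N^{1/2}.\qedhere
\]
\end{proof}

\section{The energy bound and proof of the main theorem}\label{sec:proof}

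\begin{proposition}[The energy bound]\label{prop:main}
Under the hypotheses of Lemma~\ref{lem:entry}, if $N\ge1$, then
$D\le CN^\beta$, where $\beta$ is given by \eqref{eq:intro} and $C$ depends only
on $s$.
\end{proposition}

\begin{proof}
Let $t,\eps>0$, and take $\chi$, $f$, $\omega^\flat$ and $\omega^\sharp$ from
Lemmas~\ref{lem:cutoff}, \ref{lem:bern} and~\ref{lem:vort}.

\smallskip\noindent\textbf{Step 1. The localized energy identity.}
Multiply \eqref{eq:energy} by the compactly supported function $1-\chi+\chi f$
and integrate. Since
\[
 \int(1-\chi)\,v\cdot\curl\omega=\int\omega\cdot\curl\bigl((1-\chi)v\bigr)
 =D-\int\chi|\omega|^2-\int\omega\cdot(\nabla\chi\times v),
\]
we obtain
\begin{equation}\label{eq:identity}
\begin{aligned}
 D={}&\int\Bigl(\chi|\omega|^2+\omega\cdot(\nabla\chi\times v)\Bigr)
      +\int(1-\chi+\chi f)\,v\cdot\nabla h\\
     &-\int\chi f\,v\cdot\curl\omega^\sharp
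      -\int\omega^\flat\cdot\curl(\chi fv).
\end{aligned}
\end{equation}
In the last term we have integrated by parts once more.

\smallskip\noindent\textbf{Step 2. The four terms.}
Recall that $0\le f\le1$ and that $|v|\le C$ on the support of $\chi$. In
absolute value, the first integral in \eqref{eq:identity} is at most $CN$ by
\eqref{eq:chi1}, the second is at most $CtN^{2/(3-s)}$ by \eqref{eq:f}, and the
third is at most $C\eps^{(1-s)/2}N$ by \eqref{eq:split}. For the fourth, expand
\[
 \curl(\chi fv)=\chi f\omega+f\,\nabla\chi\times v+\chi\,\nabla f\times v.
\]
As $|\omega^\flat|\le|\omega|$, the first two summands contribute at most $CN$,
again by \eqref{eq:chi1}. By \eqref{eq:f} and \eqref{eq:split}, the last
contributes at most
\[
 C\|\omega^\flat\|_{L^2}\|\nabla f\|_{L^2}
 \le C\left(\frac{\eps^{2-s}ND}{t}\right)^{1/2}
 \le\frac D2+\frac{C\eps^{2-s}N}{t}.
\]
Since $D<\infty$, we may absorb $D/2$ and conclude that
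\begin{equation}\label{eq:param}
 D\le C\left(N+tN^{2/(3-s)}+\eps^{(1-s)/2}N+\frac{\eps^{2-s}N}{t}\right).
\end{equation}

\smallskip\noindent\textbf{Step 3. The choice of heights.}
Take $\eps:=N^{-(s-1)/(3-s)}$ and $t:=\eps^{(3-s)/2}$. Then
$N^{2/(3-s)}=N/\eps$, so each of the last three terms in \eqref{eq:param}
equals $\eps^{(1-s)/2}N=N^\beta$. Also $N\le N^\beta$, because $N\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $s$ with $\max\{\sigma,9/5\}<s<s_0$. Then
\[
 (2s-3)\beta-1=\frac{2s^3-11s^2+28s-27}{2(3-s)}<0.
\]
(For $\sigma\le1.87$ one can take $s=1.872$, for which $2s-3=0.744$ and
$\beta<1.34$.)

Suppose that $v\not\equiv0$. Then $N>0$ by \eqref{eq:far}. For $\lambda>0$, the
pair
\[
 v_\lambda(x):=\lambda v(\lambda x),\qquad
 p_\lambda(x):=\lambda^2p(\lambda x)
\]
also satisfies the hypotheses of Lemma~\ref{lem:entry}, and its integrals
\eqref{eq:DN} are $\lambda D$ and $\lambda^{2s-3}N$. The latter exceeds $1$ for
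large $\lambda$, so Proposition~\ref{prop:main} gives
\[
 D\le C\lambda^{(2s-3)\beta-1}N^\beta\longrightarrow0
 \qquad(\lambda\to\infty).
\]
Thus $\omega=0$ and $v=\mathcal B\omega=0$, a contradiction. Hence $v\equiv0$,
and \eqref{eq:NS} reduces to $\nabla p=0$.
\end{proof}

\begin{remark}[The role of the cutoff and the limit of the method]
If $\chi$ is omitted from \eqref{eq:const}, the right side is bounded by $CD$
instead of $CN$. The same optimization then works only for
$s<(2+\sqrt{13})/3=1.8685\ldots$, just short of the range in \cite{Wu}. This is
why $\chi$ is built from local averages, which make $\Delta\chi$ controllable.
For $s\ge s_0$, the bound \eqref{eq:intro} no longer conflicts with scaling, so
the argument does not address the finite-energy case $s=2$.
\end{remark}

\end{document}
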